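# Sharp thresholds and locality for jigsaw percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that jigsaw percolation on the two-dimensional torus has a sharp threshold, which was left open by Gravner and Sivakoff, and we identify the constant. More generally, suppose the puzzles look locally like a vertex-transitive graph $\mathbb G$ of superlinear growth. Then $p_c\log N$ converges to a constant $\lambda(\mathbb G)$, given by a variational formula for site percolation on $\mathbb G$. We evaluate this constant for regular trees and show that its value there is the optimal lower bound over all puzzles of the same maximum degree. Finally, every sequence of puzzles with maximum degree $o(\log N/\log\log N)$ has a sharp threshold, and this degree condition is best possible.

## 1. Introduction

A *puzzle* is a connected graph $G$ on a set $V$ of $N$ vertices, with maximum degree at most $\Delta$. The *people graph* $\Gamma$ is the binomial random graph on $V$ with edge probability $p$. Two disjoint sets are *linked* if they are joined by an edge of $G$ and by an edge of $\Gamma$. Jigsaw percolation starts from the partition into singletons and repeatedly merges two linked clusters. The puzzle is *solved* if a single cluster remains.

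Let $f(p)$ be the probability that the puzzle is solved. Define $p_\alpha$ by $f(p_\alpha)=\alpha$, and put $p_c=p_{1/2}$. We consider sequences of puzzles with $N\to\infty$. The threshold is *sharp* if $p_\alpha/p_c\to1$ for every fixed $\alpha\in(0,1)$. "Whp" means with probability tending to 1.

### Previous results

Brummitt, Chatterjee, Dey and Sivakoff [5] introduced the model and proved that $p_c\le(\pi^2/6+o(1))/\log N$ for every puzzle. Gravner and Sivakoff [7] proved that $p_c\ge 1/(30\Delta\log N)$ for large $N$, and that the cycle has a sharp threshold at $\pi^2/(6\log N)$. For the torus $\mathbb Z_n^2$ they obtained
$$0.0388<p_c\log n<0.303$$
for large $n$, and left sharpness as an open problem. They expected sharpness under general conditions, but noted that the model lacks the symmetry needed by the usual general theorems.

When both graphs are binomial, Bollobás, Riordan, Slivken and Smith [4] found the order of the threshold. Bollobás, Cooley, Kang and Koch [3] extended this to hypergraphs, and asked whether the threshold is sharp and where exactly it lies. For two binomial graphs, Cooley, Kapetanopoulos and Makai [6] showed that it is sharp, at $p_1p_2=1/(4N\log N)$.

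We answer these two questions in the original setting of a fixed puzzle. As far as we know, the cycle was the only bounded-degree puzzle for which either had been answered under the original merging rule.

### New results

Give the vertices of a graph independent exponential *clocks* $\tau_v$ of mean 1. Let $C_x(t)$ be the set of vertices reachable from $x$ by a path whose vertices, other than $x$, all have clock at most $t$. This is the site percolation cluster of $x$ at density $1-e^{-t}$, with $x$ declared open.

Let $\mathbb G$ be an infinite, connected, locally finite, vertex-transitive graph with root $o$, and write $C=C_o$. Define
$$\lambda(\mathbb G)=\sup\Big\{\sum_a\theta_at_a\ :\ \mathbb E\exp\Big(\sum_a\theta_a|C(t_a)|\Big)<\infty\Big\},\tag{1}$$
where the supremum is over finite families of pairs $(\theta_a,t_a)$ of positive numbers. Call a vertex $x$ of a puzzle *$R$-good* if its rooted ball $B(x,R)$ is isomorphic to the ball $B(o,R)$ of $\mathbb G$.

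**Theorem 1.** Suppose that $\sup_{r\ge1}|B(o,r)|/r=\infty$. Consider a sequence of puzzles in which, for every fixed $R$, eventually all vertices are $R$-good. Then
$$f(c/\log N)\to\begin{cases}0&\text{if }c<\lambda(\mathbb G),\\ 1&\text{if }c>\lambda(\mathbb G).\end{cases}$$

**Corollary 2.** For every $d\ge2$, the torus $\mathbb Z_n^d$ and the grid $[n]^d$ have a sharp threshold, and $p_c\log n\to\lambda(\mathbb Z^d)/d$. For $d=2$ the limit lies in $[0.05,\,0.28]$.

For $\Delta\ge3$ put
$$\lambda_\Delta=\int_0^\infty\max_{z\ge0}\Big[\log(1+z)-(\Delta-2)tz-(\Delta-1)\log\big(1+(1-e^{-t})z\big)\Big]\,dt .$$

**Theorem 3.** Fix $\Delta\ge3$. The $\Delta$-regular tree has $\lambda(\mathbb T_\Delta)=\lambda_\Delta$. For every sequence of puzzles of maximum degree at most $\Delta$ and every $c<\lambda_\Delta$, we have $f(c/\log N)\to0$.

This is optimal: $p_c\log N\to\lambda_\Delta$ for $\Delta$-regular puzzles whose girth tends to infinity, and in probability for random $\Delta$-regular puzzles. Moreover $\lambda_\Delta\ge1/(4\Delta-6)$, and $\Delta\lambda_\Delta\to1/4$ as $\Delta\to\infty$.

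The limit $1/4$ agrees with the constant in [6]. Our last theorem needs no symmetry or local structure.

**Theorem 4.**

(a) If $\zeta:=\Delta p_c\log(1/p_c)\to0$, then $p_\alpha=(1+O(\zeta))p_c$ for each fixed $\alpha\in(0,1)$. In particular, every sequence of puzzles with $\Delta=o(\log N/\log\log N)$ has a sharp threshold.

(b) There is a sequence of puzzles with $\Delta=O(\log N/\log\log N)$ whose threshold is not sharp.

Part (a) also covers the hypercube, for which $p_c=O(1/\log^2N)$ by [7].

We do not have a closed form for $\lambda(\mathbb Z^2)$, and we do not treat the doubly random hypergraph model of [3].

### Outline

A vertex has a people edge to a cluster of size $t/p$ with probability about $1-e^{-t}$. So a single cluster that absorbs one vertex at a time keeps growing roughly when $|C(t)|\ge t/p$ for all $t$. Such local growth, and its comparison with site percolation, appear in [7]. The exponential Markov inequality bounds the probability of this event by about $e^{-\lambda/p}$.

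Section 3 shows that merging separately grown clusters cannot beat this bound. Section 4 shows that the bound is attained, by attaching many independently tilted percolation clusters to a short backbone. Section 5 treats trees, and Section 6 proves Theorem 4.

## 2. Tools

A set $A\subseteq V$ is *solved* if $\Gamma[A]$ solves $G[A]$. Adjacency, connectedness, distance and the outer vertex boundary $\partial A$ refer to the puzzle unless we say "people". We use four standard facts.

**(F1)** If no two parts of a partition are linked, then every cluster stays inside one part. Hence the final clusters do not depend on the order of the merges. Every cluster is solved. A solved set with at least $\ell$ vertices contains a solved set with between $\ell$ and $2\ell$ vertices (the Aizenman–Lebowitz argument [1, 7]).

**(F2)** At most $(e\Delta)^{k-1}$ connected $k$-sets contain a given vertex.

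**(F3)** For any integer $s\ge1$, a tree of maximum degree at most $\Delta$ can be partitioned into subtrees with at most $\Delta s$ vertices, all but at most one of which have at least $s$ vertices. To see this, root the tree and repeatedly remove a minimal descendant subtree with at least $s$ vertices.

**(F4)** In a finite product probability space, the probability that events $\mathcal B_1,\dots,\mathcal B_r$ are guaranteed by the values on pairwise disjoint sets of coordinates is at most $\prod_i\mathbb P(\mathcal B_i)$. This is the van den Berg–Kesten–Reimer inequality [8].

An *exploration* of a set $V'\subseteq V$ selects distinct vertices $u_1,u_2,\dots$ of $V'$. On selecting $u_i$, it reveals the people edges from $u_i$ to the unselected vertices of $V'$. Its decisions may depend on what has been revealed and on auxiliary randomness independent of $\Gamma$. When it stops, the edges among unselected vertices are still unrevealed.

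**Lemma 5.** Write $1-p=e^{-1/L}$. Every exploration can be coupled with independent clocks, independent also of the auxiliary randomness, so that the following holds. After any $i$ selections, an unselected vertex $v\in V'$ has a selected people neighbour if and only if $\tau_v\le i/L$.

*Proof.* Give each $v$ an independent Poisson process of rate 1, with first point $\tau_v$. When $u_i$ is selected, join it to an unselected $v$ exactly when the process of $v$ has a point in $((i-1)/L,\,i/L]$. Given the past, these events are independent and have probability $p$. ∎

*Invasion* from $x$ starts with $\{x\}$ and repeatedly adds the boundary vertex with the smallest clock. For every $t$, it exhausts $C_x(t)$ before adding any other vertex.

The next lemma is a form of the mass transport principle.

**Lemma 6.** Suppose there is a sequence of bounded-degree puzzles in which, for each $R$, a proportion $1-o(1)$ of the vertices are $R$-good. Let $\phi(x,y)\in[0,\infty)$ vanish for $y\notin B(x,m)$, and otherwise depend only on the isomorphism type of $(B(x,m),x,y)$. Then, at every $2m$-good vertex $y$,
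$$\sum_x\phi(x,y)=\sum_{z\in\mathbb G}\phi(o,z).$$

*Proof.* Each of $\sum_x\phi(x,y)$ and $\sum_z\phi(y,z)$ takes a fixed value at $2m$-good vertices $y$ and is bounded elsewhere. Their averages over $y\in V$ are equal. Let $N\to\infty$. ∎

Finally, call a family $(\theta_a,t_a)$ a *weight*, and identify it with the nonincreasing step function $h(t)=\sum_a\theta_a\mathbf 1\{t\le t_a\}$. Then $\int_0^\infty h=\sum_a\theta_at_a$. Put
$$W_x=\sum_a\theta_a|C_x(t_a)|=\sum_vh(\sigma_v),\qquad\text{where }\sigma_v=\min\{t\ge0:v\in C_x(t)\}.$$
The weight is *admissible* for $\mathbb G$ if $\mathbb Ee^{W_o}<\infty$. We write $C_x^m(t)$ and $W_x^m$ for these objects computed inside the ball $B(x,m)$.

## 3. Below the threshold

**Proposition 7.** Consider puzzles of bounded degree and a weight $h$, and put $T=\max_at_a$. Suppose there are constants $K\ge1$ and $0<\gamma\le1$ such that, for every fixed $m$, all large $N$ and all $y\in V$,
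$$\sum_x\mathbb E\Big[\mathbf 1\{y\in C^m_x(T)\}\exp\big(W^m_x+\gamma|C^m_x(T)|\big)\Big]\le K.\tag{2}$$
Then $f(c/\log N)\to0$ for every $0<c<\int h$.

Let $p=c/\log N$ and $1-p=e^{-1/L}$, so that $\log N=(c+o(1))L$. Put
$$k_0=\lfloor TL\rfloor,\qquad s_0=L/\sqrt{\log L},\qquad H(t)=\int_0^th .$$

For $Z\subseteq V$, let $\mathcal E(Z,k,v)$ be the following event for the clocks. There is a *connected* set $A=\{u_1,\dots,u_k\}$ containing $v$, listed with $Z$ as an initial segment, such that each $u_l\notin Z$ has an earlier neighbour and satisfies $\tau_{u_l}\le(l-1)/L$.

**Lemma 8.** Fix $\varepsilon>0$. For large $N$, all $v\in V$ and all $k\le k_0$,
$$\sum_{Z:\,1\le|Z|\le s_0}\mathbb P(\mathcal E(Z,k,v))\le\exp\big(-LH(k/L)+\varepsilon L\big).$$

*Proof.* Fix a large integer $s$ and put $m=\Delta s$. Suppose that $\mathcal E(Z,k,v)$ holds. Give each vertex of $A\setminus Z$ an earlier neighbour as its parent, obtaining a forest rooted at $Z$. By (F3), cut this forest into subtrees $P_1,\dots,P_r$, each with at most $m$ vertices, where
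$$r\le k_0/s+s_0\le 2TL/s .$$
Let $x_i$ be the earliest vertex of $P_i$. Note that $Z\subseteq\{x_1,\dots,x_r\}$.

If $u_l\in P_i$, then every vertex other than $x_i$ on the forest path from $x_i$ to $u_l$ has clock at most $(l-1)/L\le T$. So the clocks on $P_i$ alone guarantee that $P_i\subseteq C^m_{x_i}(T)$ and that
$$W^m_{x_i}\ge w_i:=\Big\lfloor\sum_{u_l\in P_i}h\big((l-1)/L\big)\Big\rfloor .$$
Since $h$ is nonincreasing,
$$0\le w_i\le mh(0),\qquad\sum_iw_i\ge LH(k/L)-r.\tag{3}$$

As $A$ is connected, the pieces $P_i$ can be arranged as the nodes of a rooted tree, in which the root piece contains $v$ and every other piece is adjacent to its parent piece. Put $y_i=v$ for the root piece. For every other piece, choose $y_i\in P_i$ adjacent to the parent piece. Let $Y_i$ be the set of the vertices $y_j$ over the children $j$ of $i$. Order these children according to a fixed order on $V$.

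Call the resulting plane tree, with its labels $(x_i,y_i,w_i)$, a *diagram*. For a fixed diagram define
$$\mathcal B_i=\big\{y_i\in C^m_{x_i}(T),\ \ W^m_{x_i}\ge w_i,\ \text{ every vertex of $Y_i$ has a neighbour in }C^m_{x_i}(T)\big\}.$$
For the diagram just constructed, these events are guaranteed by the disjoint sets $P_i$. They depend only on which of finitely many intervals contains each clock, so (F4) applies. A diagram with $r$ nodes arises from at most $2^r$ sets $Z$. Hence the sum in the lemma is at most
$$\sum_{\text{diagrams}}2^r\prod_i\mathbb P(\mathcal B_i),$$
where the diagrams satisfy (3) and $r\le2TL/s$.

Suppose node $i$ has $d_i$ children, and fix $y_i$ and $w_i$. We have $\binom{\Delta n}{d}\le(\Delta/\gamma)^de^{\gamma n}$ for all $n,d$. So Markov's inequality and (2) give
$$\sum_{x_i}\ \sum_{|Y_i|=d_i}\mathbb P(\mathcal B_i)\le e^{-w_i}K(\Delta/\gamma)^{d_i}.$$
Apply this at each node, from the leaves to the root. There are at most $4^r$ plane trees with $r$ nodes, and $\sum_id_i<r$. By (3), the total is at most
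$$e^{-LH(k/L)}\sum_{r\le2TL/s}\Big(8eK\frac{\Delta}{\gamma}\big(\Delta s\,h(0)+1\big)\Big)^r .$$
The last sum is $\exp(O(L\log s/s))$, which is at most $e^{\varepsilon L}$ if $s$ is large enough. ∎

*Proof of Proposition 7.*

**Step 1: there are few seeds.** Let $U_0$ be the set of endpoints of the edges common to $G$ and $\Gamma$. Suppose a connected set with at most $k_0$ vertices contains more than $s_0$ vertices of $U_0$. Then more than $s_0/2$ of the at most $\Delta k_0$ puzzle edges meeting it are people edges. By (F2), such a set exists with probability at most
$$Nk_0(e\Delta)^{k_0}2^{\Delta k_0}p^{s_0/2}=\exp\big(O(L)-\tfrac12L\sqrt{\log L}\big)\to0 .$$
It remains to bound the probability that the puzzle is solved and no such set exists.

**Step 2: a one-vertex growth rule.** Fix an order on $V$. Given $U\subseteq V$, call $x\notin U$ *eligible* if $\{x\}$ is linked to a component of $G[U]$. The *rule* adds the least eligible vertex to $U$. Starting from $U_0$, it produces $U_0\subset U_1\subset\cdots$.

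When the rule stops at $U$, consider the partition into the components of $G[U]$ and the remaining singletons. No two parts are linked. By (F1), if the puzzle is solved then $U=V$.

The rule has the following *replay property*. Let $A$ be a component of $G[U_t]$, and let $Z=A\cap U_0$. If the rule is run from $Z$ inside any set $V'\supseteq A$, then after $|A|-|Z|$ steps it has reached exactly $A$.

To prove this, note that for $j\le t$ the components of $G[U_j\cap A]$ are components of $G[U_j]$. Suppose that $U_{j+1}=U_j\cup\{x\}$ with $x\in A$ and $j<t$. A component linked to $x$ is adjacent to $x$, so it lies in $A$. Thus $x$ is eligible for $U_j\cap A$. Conversely, any vertex eligible for $U_j\cap A$ lies on the boundary of a component of $G[U_j]$. It is therefore outside $U_j$ and eligible for $U_j$. So $x$ is the least vertex eligible for $U_j\cap A$, and the property follows by induction.

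**Step 3: the first large component.** Suppose the puzzle is solved and no set as in Step 1 exists. Then no component of $G[U_0]$ has more than $k_0$ vertices.

The first component with more than $k_0$ vertices is formed when some vertex $w$ joins components $A_1,\dots,A_d$, where $d\le\Delta$. Their sizes satisfy $k_i\le k_0\le\sum_ik_i$. Each $A_i$ contains a neighbour $v_i$ of $w$, and $Z_i=A_i\cap U_0$ satisfies $1\le|Z_i|\le s_0$.

Now fix data $w$ and $(v_i,k_i,Z_i)_{i\le d}$ of this form. For $i=1,\dots,d$ in turn, run the rule from $Z_i$ for $k_i-|Z_i|$ steps, inside the set of vertices not used by earlier runs. Say that run $i$ *succeeds* if it can be completed and ends in a connected set containing $v_i$. By the replay property, all runs succeed for the data found above.

Each run is an exploration of a set whose internal edges are still unrevealed. By Lemma 5, its conditional probability of success is at most $\mathbb P(\mathcal E(Z_i,k_i,v_i))$.

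There are at most $N(k_0+1)^\Delta$ choices of $w$ and the pairs $(v_i,k_i)$. Since $H$ is concave and nondecreasing with $H(0)=0$, we have $\sum_iH(k_i/L)\ge H(k_0/L)=\int h-o(1)$. Summing over the sets $Z_i$ by Lemma 8 gives
$$f(p)\le o(1)+N(k_0+1)^\Delta\exp\Big(-L\Big(\int h-\Delta\varepsilon-o(1)\Big)\Big).$$
This tends to 0 when $\Delta\varepsilon<\int h-c$. ∎

**Proof of Theorem 1 for $c<\lambda(\mathbb G)$.** Choose an admissible weight with $\int h>c$. Decrease the coefficient of the largest time $T$ by a small $\gamma>0$, keeping $\int h>c$. For the new weight, Lemma 6 bounds the left side of (2) by $\mathbb E\exp(W_o+\gamma|C(T)|)$, which is finite. Apply Proposition 7. ∎

## 4. Above the threshold

The following proposition completes the proof of Theorem 1.

**Proposition 9.** Suppose that $\sup_{r\ge1}|B(o,r)|/r=\infty$. Consider puzzles of bounded degree in which, for every fixed $R$ and all large $N$, at most $N/\log^4N$ vertices are not $R$-good. Then $f(c/\log N)\to1$ for every $c>\lambda:=\lambda(\mathbb G)$.

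*Proof.* Choose $\varepsilon\in(0,1)$ with $(1+2\varepsilon)(\lambda+12\varepsilon)<c$, and put
$$L=\frac{\log N}{\lambda+12\varepsilon}.$$
By monotonicity we may take $\Gamma=\Gamma_0\cup\Gamma_1\cup\Gamma_2$, with the three graphs independent. Here $\Gamma_0$ has edge probability $1-e^{-1/L}$, and $\Gamma_1,\Gamma_2$ have edge probability $1-e^{-\varepsilon/L}$.

**Constants.** Let $g(t)=-\log(1-e^{-t})$. This function is decreasing and has integral $\pi^2/6$. Choose $\delta\in(0,1)$ and an integer $J\ge1$ such that, with $T=J\delta$,
$$\int_0^\delta g(\varepsilon t)\,dt\le\varepsilon,\qquad\int_T^\infty g(\varepsilon t)\,dt\le\varepsilon.\tag{4}$$
In particular $\delta g(\delta)\le\delta g(\varepsilon\delta)\le\varepsilon$. Put $t_a=a\delta$ for $1\le a\le J$, and $\kappa=(\Delta+1)^2(T+2)^2/\delta$.

By the growth assumption, choose $r$ with
$$(2r+1)\kappa/|B(o,r)|\le\delta/3.$$
Then choose $\eta>0$ so small that $\eta r\le\delta/3$ and, with $M=\lceil\eta L\rceil$ and $L$ large,
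$$\binom{\lceil(T+2)L\rceil+M}{M}\le e^{\varepsilon L}.\tag{5}$$

**Step 1: independent clusters.** For an integer $m$, define the *profile* $X=(X_a)_{a\le J}$ by $X_a=\min(m,|C(t_a)|)$. Let $X^1,\dots,X^M$ be independent copies of $X$. We claim that, for some fixed $m$ and all large $L$,
$$\mathbb P\Big(\sum_jX^j_a\ge(t_a+2\delta)L\ \text{ for all }a\Big)\ge e^{-(\lambda+7\varepsilon)L}.\tag{6}$$

The proof is Cramér's tilting argument. Put $\xi_a=t_a+3\delta$. For $\theta\in[0,\infty)^J$ write $|\theta|=\sum_a\theta_a$ and
$$\Lambda_m(\theta)=\log\mathbb Ee^{\theta\cdot X}\ge0,\qquad F_m(\theta)=\theta\cdot\xi-\eta\Lambda_m(\theta).$$
Requiring all clocks in a fixed connected $m$-set containing $o$ to be at most $\delta$ shows that $\Lambda_m(\theta)\ge m(|\theta|-g(\delta))$. So, for large $m$, we have $F_m(\theta)<0=F_m(0)$ whenever $|\theta|>2g(\delta)$. Hence $F_m$ has a maximiser $\theta^m$ with $|\theta^m|\le2g(\delta)$.

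Pass to a subsequence along which $\theta^m\to\theta^*$. For $m'\le m$ we have
$$\eta\Lambda_{m'}(\theta^m)\le\eta\Lambda_m(\theta^m)\le\theta^m\cdot\xi .$$
Let $m\to\infty$ and then $m'\to\infty$. By monotone convergence, the pairs $(\theta^*_a,t_a)$ with $\theta_a^*>0$ form an admissible weight. Therefore
$$\theta^*\cdot\xi\le\lambda+6\delta g(\delta)\le\lambda+6\varepsilon.$$
Fix $m$ with $\theta^m\cdot\xi<\lambda+7\varepsilon$.

Tilt the law of $X$ by the density $\exp(\theta^m\cdot X-\Lambda_m(\theta^m))$, and let $\mu$ be the tilted mean. Maximality of $\theta^m$ gives $\eta\mu_a\ge\xi_a$, with equality if $\theta^m_a>0$. Under the tilted law, whp every coordinate of $\sum_jX^j-\eta L\mu$ has absolute value at most $L^{2/3}$. This event implies the event in (6). Undoing the tilt shows that its probability is at least $\exp(-L\,\theta^m\cdot\xi-o(L))$. This proves (6).

We next discard the surplus. On the event in (6), consider the pairs $(j,i)$ with $1\le i\le X^j_J$. Give $(j,i)$ the level $\min\{a:X^j_a\ge i\}$. Keep the first $\lceil(T+2\delta)L\rceil$ pairs in order of level, breaking ties by $i$ and then by $j$. For each $j$, the kept pairs are those with $i\le n_j$, for some $0\le n_j\le m$. These numbers satisfy
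$$\sum_j\min(n_j,X^j_a)\ge(t_a+2\delta)L\quad\text{for all }a.\tag{7}$$
By (5), (6) and the pigeonhole principle, there is a *deterministic* vector $(n_j)$, with $n_j\le m$ and $\sum_jn_j\le(T+2)L$, for which (7) has probability at least $e^{-(\lambda+8\varepsilon)L}$. Fix this vector.

**Step 2: a backbone.** Put $R=r+3m$. Let $S$ be a connected set of at least $\log^3N$ vertices, all $R$-good. Let $S^+$ be the set of vertices within distance $R$ of $S$. In Steps 2–4 we show that
$$\mathbb P(S^+\text{ is solved})\ge\tfrac12e^{-(\lambda+11\varepsilon)L}.\tag{8}$$

Choose $\lceil\kappa L/|B(o,r)|\rceil$ *centres* in $S$, one at a time. Each centre after the first is chosen at distance exactly $2r+1$ from the set of earlier centres. This is possible because $S$ is connected and only $O(L)$ vertices lie within distance $2r$ of the centres. The balls of radius $r$ about the centres are disjoint, so their union $\Sigma$ has at least $\kappa L$ vertices.

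Choose *roots* $x_1,\dots,x_M$ independently and uniformly from $\Sigma$. Join each centre after the first to the earlier centres by a shortest path, and join each root to its centre by a shortest path. Together these paths have at most $2\delta L/3+O(1)$ vertices. Enlarge their union, by a fixed rule, to a connected set $Z\subseteq S^+$ with $|Z|=\lceil\delta L\rceil$.

**Step 3: placing the clusters.** Take $M$ independent families of clocks $\tau^1,\dots,\tau^M$ on the puzzle. Using $\tau^j$, define the following objects:

- $C^j(t)$ is the cluster of $x_j$, and $X^j$ is its profile;
- $I_j$ is the set of the first $n_j$ vertices in the invasion from $x_j$;
- $Q_j=I_j\cup\partial I_j$.

The objects $X^j$, $I_j$ and $Q_j$ are determined inside $B(x_j,m)$. In particular, the profiles have the law used in Step 1.

Conditional on all the profiles, the sets $Q_j$ are independent. Any vertex $y$ that can lie in $Q_j$ is $2m$-good. Fix a possible value of $X^j$. Let $\phi(x,y)$ be the probability that, with root $x$, the profile takes this value and $y\in Q_j$. Since $|Q_j|\le(\Delta+1)n_j$, Lemma 6 applied to $\phi$ gives
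$$\mathbb P(y\in Q_j\mid X^j)\le(\Delta+1)n_j/|\Sigma| .$$
Hence the overlap $\Omega=\sum_{j<j'}|Q_j\cap Q_{j'}|$ satisfies
$$\mathbb E[\Omega\mid X^1,\dots,X^M]\le\frac{(\Delta+1)^2(T+2)^2L^2}{2\kappa L}=\frac{\delta L}2 .$$
So, with probability at least $\frac12e^{-(\lambda+8\varepsilon)L}$, both (7) and $\Omega\le\delta L$ hold.

We now combine the families of clocks into one. Given only the roots, run the invasions producing $I_1,\dots,I_M$ in order. In invasion $j$, read $\tau^j_v$ when $v$ first belongs to the invaded set or its boundary. Thus $\tau^j$ is read exactly on $Q_j$. Let $\tau_v$ be the first value read at $v$, or a fresh exponential variable if none is read. Each value read is independent of everything read before it. So, conditional on the roots, the $\tau_v$ are independent clocks.

Call a vertex *lucky* if it lies in $Z$ or has a $\Gamma_1$-neighbour in $Z$. Given the roots, vertices outside $Z$ are lucky independently of each other and of the clocks, each with probability at least $e^{-g(\varepsilon\delta)}$. Let $D(t)$ be the set of vertices joined to $Z$ by a path in $S^+$ on which every vertex is lucky or has $\tau_v\le t$.

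Suppose that (7) holds and $\Omega\le\delta L$. At most $\delta L$ vertices belong to more than one $Q_j$. They are all lucky with conditional probability at least $e^{-\varepsilon L}$.

The set $I_j\cap C^j(t_a)$ is an initial segment of the invasion from $x_j\in Z$, and it has $\min(n_j,X^j_a)$ vertices. Also $\tau_v=\tau_v^j$ whenever $v$ belongs to $Q_j$ only. So, if all the overlap vertices are lucky, then $D(t_a)$ contains every set $I_j\cap C^j(t_a)$. Subtracting $\Omega$ from (7), we obtain
$$|D(t_a)|\ge(t_a+\delta)L\quad\text{for all }a.\tag{9}$$
By averaging, we may fix the roots, and hence $Z$, so that (9) has probability at least $\frac12e^{-(\lambda+9\varepsilon)L}$. This is now a statement about one family of independent clocks and the independent lucky set.

**Step 4: solving $S^+$.** Order $Z$ so that all initial segments are connected. By (4), with probability at least
$$\prod_{1\le i<|Z|}(1-e^{-\varepsilon i/L})\ge e^{-\varepsilon L},$$
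every vertex of $Z$ after the first has an earlier $\Gamma_1$-neighbour. In that case $Z$ is solved. This event is independent of $\Gamma_0$ and of the lucky set.

Explore $\Gamma_0$ on $S^+$ as follows. Select the vertices of $Z$ first. Then, while possible, select a boundary vertex of the selected set that is lucky or has a selected $\Gamma_0$-neighbour. If $Z$ is solved, then so is the selected set at every later stage.

Couple this exploration with clocks by Lemma 5. If it stops at size $i\ge t_aL$, then it has selected all of $D(t_a)$. Since $|Z|\ge t_1L$, the event (9) forces it to reach at least $(T+\delta)L$ vertices.

Finally, order the rest of $S^+$ so that each vertex has an earlier neighbour. By (4), each of these vertices has an earlier $\Gamma_2$-neighbour with probability at least
$$\prod_{i\ge(T+\delta)L}(1-e^{-\varepsilon i/L})\ge e^{-\varepsilon L}.$$
Multiplying the three probabilities proves (8).

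**Step 5: many attempts.** This step follows the block argument of [5]. Apply (F3) to a spanning tree of $G$, with $s=\lceil\log^3N\rceil$. At least $N/(2\Delta s)$ pieces $S$ have at least $s$ vertices, all of them $R$-good. Each of the corresponding sets $S^+$ meets $O(s)$ of the others. So we can choose $N^{1-o(1)}$ of them that are pairwise disjoint.

These sets are solved independently. By (8) and the choice of $L$, whp at least one is solved. Also, except with probability at most $N^2e^{-s/L}=o(1)$, each of these sets sends a people edge to every vertex outside it. A solved set with this property absorbs the whole puzzle. ∎

*Remark.* This proof only ever adds a single vertex that has both a puzzle neighbour and a people neighbour in the growing set. So Theorems 1 and 3 also hold for the more restrictive "adjacent-edge" rule of [5, 7], with the same constants.

## 5. Trees and lattices

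**Proof of Theorem 3.** Put $b=\Delta-1$ and $q=q(t)=1-e^{-t}$, and let
$$\Phi(t,z)=\log(1+z)-(b-1)tz-b\log(1+qz).$$

*The recursion.* Let $h\ge0$ be bounded and nonincreasing, with bounded support. On the rooted $b$-ary tree define $\psi(t)=\mathbb E\exp\sum_vh(t\vee\sigma_v)$. Truncating the tree at increasing depths shows that $\psi$ is the smallest solution with values in $[1,\infty]$ of
$$\psi(t)=e^{h(t)}\big(\mathbb E\,\psi(t\vee\tau)\big)^b,\tag{10}$$
where $\tau$ is a clock. On $\mathbb T_\Delta$ we have $\mathbb E\exp\sum_vh(\sigma_v)=e^{h(0)}(\mathbb E\psi(\tau))^\Delta$. This is finite exactly when $\psi(0)$ is finite.

For a bounded function $\psi\ge1$ that equals 1 for large $t$, put
$$\chi(t)=e^t\int_t^\infty e^{-u}\psi(u)\,du,\qquad 1+z(t)=\psi(t)/\chi(t).$$
Then $\chi'=-z\chi$ almost everywhere, so $\log\chi(t)=\int_t^\infty z$. Also $\mathbb E\psi(t\vee\tau)=q\psi+(1-q)\chi=\chi(1+qz)$. Thus (10) is equivalent to
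$$h(t)=\log(1+z(t))-b\log(1+qz(t))-(b-1)\int_t^\infty z.\tag{11}$$
Integrating (11) gives $\int h=\int\Phi(t,z(t))\,dt$.

For an admissible weight, the function $\psi$ is bounded and nonincreasing, so $z\ge0$. Hence $\lambda(\mathbb T_\Delta)\le\lambda_\Delta$.

*The optimal weight.* For $t>0$, the expression
$$(1+z)\,\partial_z\Phi=1-(b-1)t(1+z)-\frac{bq(1+z)}{1+qz}$$
is strictly decreasing in both $z$ and $t$. So $\Phi(t,\cdot)$ has a unique maximiser $z_*(t)\ge0$. The function $z_*$ is continuous, piecewise smooth and nonincreasing. It tends to infinity as $t\to0$ and vanishes for large $t$.

Take $z=\min(z_*,z_0)$ for a constant $z_0>0$, and define $h$ by (11). Wherever $z>0$ we have $\partial_z\Phi\ge0$, and so
$$\beta:=\frac1{1+z}-\frac{bq}{1+qz}\ge0 .$$
Differentiating (11) gives $h'=\beta\,\big(z'-z(1+z)\big)\le0$ almost everywhere. Thus $h$ is bounded, nonincreasing and eventually zero.

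The function $(1+z(t))\exp\int_t^\infty z$ is a bounded solution of (10) that is at least 1. Hence every weight lying below $h$ is admissible, and $\lambda(\mathbb T_\Delta)\ge\int\Phi(t,z(t))\,dt$. Letting $z_0\to\infty$ gives $\lambda(\mathbb T_\Delta)=\lambda_\Delta$.

*Comparison with an arbitrary puzzle.* Let $c<\lambda_\Delta$. Choose an admissible weight for $\mathbb T_\Delta$ with $\int h>c$. Decrease the coefficient of its largest time $T$ by $2\gamma$, where $\gamma>0$ is small enough to keep $\int h>c$. On $\mathbb T_\Delta$ we then have
$$K:=\mathbb E\big[|C(T)|\,e^{W_o+\gamma|C(T)|}\big]<\infty .$$

We verify (2) by a covering argument in the manner of Benjamini and Schramm [2]. Fix a vertex $x$ of the puzzle. Embed the tree of non-backtracking walks from $x$ in $\mathbb T_\Delta$, sending the trivial walk to $o$. Run the invasion from $x$ in the puzzle, and let the parent of $v\ne x$ be its first invaded neighbour. Let $\tilde v\in\mathbb T_\Delta$ be the path from $x$ to $v$ through the ancestors of $v$.

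The vertices $\tilde v$ are distinct, and $\tilde v$ is determined before $\tau_v$ is first read. So we may couple the clocks by $\tau_v=\tau_{\tilde v}$. If $v\in C_x(t)$, then its ancestors were invaded earlier and also lie in $C_x(t)$. Hence $\tilde v\in C(t)$.

It follows that the term of $x$ in (2) is at most $\sum_\omega\rho(|\omega|)$, where the sum is over non-backtracking walks $\omega$ from $x$ to $y$. Here
$$\rho(i)=\mathbb E\big[\mathbf 1\{w\in C(T)\}\,e^{W_o+\gamma|C(T)|}\big]$$
for any $w\in\mathbb T_\Delta$ at distance $i$ from $o$. The number of non-backtracking walks of length $i$ ending at $y$ is at most the number of such $w$. Summing over $x$ gives (2), and Proposition 7 shows that $f(c/\log N)\to0$.

*Optimality.* Theorem 1 applies to regular puzzles whose girth tends to infinity. A random $\Delta$-regular graph is whp connected, and for fixed $R$ it whp has at most $\log N$ vertices that are not $R$-good [11]. The proof of Proposition 9 uses only one value of $R$ for each $c$, so it applies to these graphs as well.

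*Estimates.* We have $\Phi\ge\log(1+z)-(2b-1)tz$. With $y=(2b-1)t$ this gives
$$\lambda_\Delta\ge\frac1{2b-1}\int_0^1(y-1-\log y)\,dy=\frac1{4\Delta-6}.$$
As $b\to\infty$, the function $\max_z\Phi(y/b,z)$ tends to $\max_z[\log(1+z)-2yz]$ for each $y>0$. It is dominated by the integrable function $\max_z[\log(1+z)-yz/2]$. Hence $b\lambda_\Delta\to1/4$. ∎

**Proof of Corollary 2.** Theorem 1 applies to the torus. The grid is a spanning subgraph of the torus, so it is no easier to solve, and Proposition 9 applies to it. Theorems 1 and 3 give $\lambda(\mathbb Z^2)\ge\lambda_4\ge1/10$.

For the upper bound take $q_0=0.68$. This exceeds the critical probability of site percolation on $\mathbb Z^2$, which is at most $0.679492$ [10]. Reveal the cluster of $o$ one site at a time. At density $q_0$, with probability bounded away from 0, this process survives $k$ inspections and finds $q_0k+O(k^{2/3})$ open sites. At density $q\le q_0$, the same event has probability $\exp(-kI(q)+o(k))$, where
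$$I(q)=q_0\log\frac{q_0}q+(1-q_0)\log\frac{1-q_0}{1-q}.$$

Since $W_o\ge h(t)|C(t)|$, every admissible weight satisfies $h(t)\le I(q(t))/q_0$ while $q(t)\le q_0$, and it vanishes afterwards. Integrating,
$$\lambda(\mathbb Z^2)\le\sum_{k\ge1}\frac{q_0^k}{k^2}-\frac{1-q_0}{2q_0}\log^2(1-q_0)<0.86-0.30=0.56 .\qquad∎$$

## 6. Sharpness for general puzzles

Here $\Delta$ may depend on $N$. For a pair $uv$, let $\mathrm{Inf}_{uv}$ be the probability that $\Gamma+uv$ solves the puzzle and $\Gamma-uv$ does not. Talagrand's inequality [9] gives an absolute constant $c_0>0$ such that, for $p\le1/2$,
$$f'(p)\ge c_0\,\frac{f(p)(1-f(p))}{p\log(1/p)}\,\log\frac1{\max_{uv}\mathrm{Inf}_{uv}} .\tag{12}$$
We bound the influences directly, so no symmetry is needed.

Put $\ell=\lfloor1/(2e^2\Delta p)\rfloor$, and assume that $\ell\ge1$ and $p\le4/\log N$. Then $\Delta\le1/p$ and $\ell\le1/p$. A solved set is connected in both graphs. So (F2) and Cayley's formula give, for every vertex $x$ and every $k\le2\ell$,
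$$\sum_{B\ni x,\ |B|=k}\mathbb P(B\text{ solved})\le(e\Delta)^{k-1}k^{k-2}p^{k-1}\le e^{1-k}.\tag{13}$$

Call a set $A$ *stuck* if it is solved and there is no people edge between $A$ and $\partial A$. Every final cluster is stuck.

**Lemma 10.** Under these assumptions,
$$\nu:=\max_u\sum_{A\ni u,\ \ell\le|A|<N}\mathbb P(A\text{ stuck})=O(p^{-5}e^{-\ell}).$$

*Proof.* Fix $u$ and $k$ with $\ell\le k<N$. Write $1-p=e^{-1/L}$ and $q=1-e^{-k/L}$. Let $A\ni u$ be a connected $k$-set, and let $\emptyset\ne B\subseteq A$.

If $A$ is solved, then every vertex of $A$ is joined to $B$ by a people path in $A$. This latter event does not depend on the edges inside $B$. Exploring $A$ from $B$ and using Lemma 5 shows that it has probability at most $q^{|A\setminus B|}$. Therefore
$$\mathbb P(B\text{ solved and }A\text{ stuck})\le\mathbb P(B\text{ solved})\,q^{|A\setminus B|}(1-q)^{|\partial A|}.$$
The factor $q^{|A\setminus B|}(1-q)^{|\partial A|}$ is the probability of the clock event
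$$\mathcal D(A,B)=\{\tau_v\le k/L\text{ on }A\setminus B,\ \ \tau_v>k/L\text{ on }\partial A\}.$$
For fixed $B$ these events are disjoint. Indeed, on $\mathcal D(A,B)$ the set $A$ is the component containing $B$ in $B\cup\{v:\tau_v\le k/L\}$.

First take $B=\{u\}$. Since $\partial A\neq\emptyset$, each event $\mathcal D(A,B)$ requires some clock to exceed $k/L$. Hence
$$\sum_{A\ni u,\ |A|=k}\mathbb P(A\text{ stuck})\le N(1-p)^k.\tag{14}$$

Alternatively, by (F1), sum over solved sets $B$ with $\ell\le|B|\le2\ell$. On $\mathcal D(A,B)$, the cluster $C'=C_u(k/L)$ lies in $A$, so $|C'|\le k$. A shortest path in $A$ from $u$ to $B$ shows that $B$ meets $C'\cup\partial C'$. Thus
$$\sum_A\mathbb P(\mathcal D(A,B))\le\mathbb P\big(|C'|\le k\text{ and }B\text{ meets }C'\cup\partial C'\big).$$
When $|C'|\le k$, the set $C'\cup\partial C'$ has at most $(\Delta+1)k$ vertices. Multiplying by $\mathbb P(B\text{ solved})$, summing over $B$ and using (13), we get
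$$\sum_{A\ni u,\ |A|=k}\mathbb P(A\text{ stuck})\le(\Delta+1)k\sum_{i\ge\ell}e^{1-i}=O(\Delta ke^{-\ell}).\tag{15}$$

Put $k_1=(2\log N+\ell)/p\le9/p^2$. Summing (15) over $k\le k_1$ and (14) over $k>k_1$ proves the lemma. ∎

**Proof of Theorem 4(a).** By [5], $p_c\le2/\log N$ for large $N$. Let $p\in[p_c/2,2p_c]$. Then $\ell/\log(1/p)=\Theta(1/\zeta)\to\infty$, and the assumptions above hold.

With probability $(1-p)\mathrm{Inf}_{uv}$, the graph $\Gamma+uv$ solves the puzzle and $\Gamma$ does not. On this event, start from the final clusters of $\Gamma$ and add $uv$. Any two of these clusters that do not contain $u$ remain unlinked. So the cluster of $u$ absorbs the others one at a time. Considering the first moment at which it has at least $\ell$ vertices, we see that one of the following holds.

1. The vertex $u$ lies in a set $A$ that is stuck in $\Gamma$, with $\ell\le|A|<N$.
2. Some set $S\ni u$ with $|S|<\ell$ is solved in $\Gamma+uv$, and $\partial S$ meets a set $A$ that is disjoint from $S$ and stuck in $\Gamma$, with $\ell\le|A|<N$.
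3. Some set $S\ni u$ with $\ell\le|S|\le2\ell$ is solved in $\Gamma+uv$.

Adding $uv$ multiplies the probability that $S$ is solved by at most $1/p$. In case 2 the events for $S$ and $A$ are independent, because they depend on pairs inside $S$ and on pairs meeting $A$, respectively. By (13) and Lemma 10,
$$(1-p)\mathrm{Inf}_{uv}\le\nu+\frac1p\sum_{k<\ell}e^{1-k}\Delta k\,\nu+\frac1p\sum_{k\ge\ell}e^{1-k}=O(p^{-7}e^{-\ell}).$$

So every influence is at most $e^{-\ell/2}$ for large $N$. By (12), there is a constant $c_1>0$ such that, throughout $[p_c/2,2p_c]$,
$$\frac{d}{d\log p}\log\frac{f}{1-f}\ge\frac{c_1}\zeta .$$
Integrating from $p_c$ gives $p_\alpha=(1+O(\zeta))p_c$. Finally, $p_c\le2/\log N$ implies $\zeta=O(\Delta\log\log N/\log N)$, which gives the second assertion. ∎

**Proof of Theorem 4(b).** Put $a=\lceil\log\log N\rceil$, $d=\lceil400\log N/a\rceil$ and $m=ad\sim400\log N$. Let $G'$ consist of layers $V_1,\dots,V_a$ of size $d$, with consecutive layers completely joined. Let $G''$ be a binary tree on $N-m$ further vertices, with every level except possibly the last full. Form $G$ by joining the root $w$ of $G''$ to one vertex of $G'$. Then $\Delta=O(\log N/\log\log N)$.

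We first show that $p_c\le32/m$. Use four independent people graphs, each with edge probability $1-e^{-8/m}$.

*First graph.* Make $\lfloor d/2\rfloor$ attempts. An attempt picks an unused vertex $v_1\in V_1$. It then looks, for $i=1,\dots,a-1$ in turn, for an unused vertex $v_{i+1}\in V_{i+1}$ with a people neighbour in $\{v_1,\dots,v_i\}$. No pair is examined twice, and at least $d/2$ vertices of each layer remain unused. So each attempt succeeds with conditional probability at least
$$\prod_{i\ge1}(1-e^{-4i/a})\ge e^{-\pi^2a/24}\ge(\log N)^{-1/2}$$
for large $N$. Whp some attempt succeeds. This gives a solved set $\{v_1,\dots,v_a\}$ in which every vertex of $G'$ has a puzzle neighbour.

*Second graph.* Its restriction to $G'$ has mean degree tending to 8, so whp it has a component with at least $m/2$ vertices. By symmetry, and since $a\to\infty$, this component whp meets $\{v_1,\dots,v_a\}$. It is then absorbed, giving a solved set $S$ with $|S|\ge m/2$.

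*Third graph.* Each vertex outside $S$ has a people neighbour in $S$, independently, with probability at least $1-e^{-4}>0.98$. A branching process with offspring distribution $\mathrm{Bin}(2,0.98)$ survives with probability above $0.99$, and it grows exponentially when it survives. So, with probability at least $0.9$, the set $S$ absorbs $w$ and at least $\log^3N$ vertices of $G''$.

*Fourth graph.* Whp every remaining vertex has a people neighbour in this enlarged set, and the puzzle is solved. Hence $p_c\le32/m$ for large $N$.

Now take $p=64/m\ge2p_c$, and run the process on $G''$ alone. We have $p\log N\to0.16<1/6\le\lambda_3$, so by Theorem 3 the tree $G''$ is whp not solved. By (13) and Lemma 10 applied to $G''$, the final cluster of $w$ is a singleton with probability at least
$$1-\sum_{k\ge2}e^{1-k}-o(1)>0.4.$$
Independently, $w$ has no people neighbour in $G'$ with probability tending to $e^{-64}$.

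If both events occur, then the partition consisting of $V(G')$ and the final clusters of $G''$ has no two linked parts. By (F1) the puzzle is not solved. Thus $\limsup f(2p_c)<1$, and the threshold is not sharp. ∎
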